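\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Quenched Brownian web limit on an oriented percolation cluster]
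{Coalescing directed random walks converge to the Brownian web on almost every
$1+1$-dimensional oriented percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study coalescing directed random walks on the backbone of supercritical
oriented site percolation in dimension $1+1$. These are the ancestral lineages
of the stationary discrete-time contact process. Birkner, Gantert and Steiber
showed that the rescaled system converges to the Brownian web when one averages
over the cluster. We prove, for every supercritical parameter, that the
convergence holds on almost every fixed cluster. We also prove their conjecture
that $\sqrt n$ times the quenched probability that two walks have not met by
time $n$ converges to a non-trivial function of the cluster. We identify this
function, determine when it vanishes and give a rate of convergence. The main
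tool is a quenched Berry--Esseen bound of order $n^{-1/4+o(1)}$ that is uniform
in the starting point. The exponent $1/4$ in this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The Brownian web describes coalescing Brownian motions issued from all points of
the space-time plane. It goes back to Arratia \cite{Arr} and T\'oth and Werner
\cite{TW}, and was set up as a scaling limit in \cite{FINR}. It governs the
large-scale genealogy of one-dimensional voter models \cite{FINR,NRS}, and it
also arises from the rightmost paths of oriented percolation \cite{SS}.

When local population sizes fluctuate, the history of the population acts as a
random environment for the ancestral lineages; see \cite{BG} for a survey. For
the stationary discrete-time contact process, a lineage is a directed random
walk on the backbone of an oriented percolation cluster. Birkner, \v{C}ern\'y,
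Depperschmidt and Gantert \cite{BCDG} proved averaged and quenched central limit
theorems for one lineage. Quenched local limit theorems were obtained by
Bethuelsen, Birkner, Depperschmidt and Schl\"uter \cite{BBDS1,BBDS2}. For the
system of all lineages in one spatial dimension, Birkner, Gantert and Steiber
\cite{BGS} proved convergence to the Brownian web under the averaged law.

A given population has only one history, so one would like to have the same
limit without averaging. This problem is posed in \cite[Section~3]{BGS},
together with a conjecture on the quenched tail of the meeting time of two
lineages. Theorems~\ref{thm:web} and~\ref{thm:meet} below settle both. The first
says that the genealogy does not depend, on large scales, on the history of the
population. The second shows that the probability of an unusually late common
ancestor does depend on it, through a prefactor.

\subsection{Set-up}
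The sites $(x,k)\in\Z^2$ are declared open, $\omega(x,k)=1$, independently with
probability $p$, and closed otherwise. A \emph{path} is a sequence of sites
$(x_j,j)$ with consecutive times $j$ and $|x_{j+1}-x_j|\le1$. It is open if all
its sites are. The \emph{backbone} $\CC$ consists of the sites at which an
infinite open path starts. Write $B_z=\{z\in\CC\}$. Throughout, $p$ exceeds the
critical value $p_c$, so that $\theta:=\Pr(B_0)>0$. We write $|z|$ for the
supremum norm and $\omega^z=\omega(z+\cdot)$.

Given $\omega$, every $(x,k)\in\CC$ selects one of the sites of $\CC$ in
$\{x-1,x,x+1\}\times\{k+1\}$, uniformly and independently of all other sites.
Following the selections from $z\in\CC$ and interpolating linearly yields a
function $\pi^z$ of time. The law of the selections is the \emph{quenched law}
$P_\omega$. We use $\Pr$ both for the law of $\omega$ and for the averaged law.

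Under $P_\omega^z$, the variable $X_n$ is the position after $n$ steps of the
walk from $z$. Under $P_\omega^{x,y,k}$, the processes $X$ and $X'$ are the
coalescing walks from $(x,k)$ and $(y,k)$, and
\[
 D_n=X_n'-X_n,\qquad T=\inf\{n\ge0:D_n=0\}.
\]
These two walks are independent up to time $T$. They can exchange their order
without meeting. Let $\sigma^2\in(0,\infty)$ be the variance in the central
limit theorem of \cite{BCDG}, see (F2) below. We denote by $\Phi_t$ and
$\varphi_t$ the distribution function and the density of $N(0,\sigma^2t)$.

\subsection{Main results: quenched Brownian web limit and meeting times}
Let $\Pi$ be the space of continuous paths $f$ with a starting time $s$,
completed under the metric
\[
 d_\Pi\big((f,s),(g,s')\big)=|\tanh s-\tanh s'|\vee\sup_{t\ge s\wedge s'}
 \frac{|\tanh f(t\vee s)-\tanh g(t\vee s')|}{1+|t|}.
\]
Let $\CH$ be the space of compact subsets of $\Pi$, with the Hausdorff metric
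$d_\CH$. The \emph{Brownian web} $\CW$ is the $\CH$-valued random variable
characterized by the following properties \cite{FINR}. Each deterministic point
of $\R^2$ is almost surely the starting point of exactly one path. The paths
from finitely many points are coalescing standard Brownian motions. The paths
from any deterministic countable dense set are almost surely dense in $\CW$.

Let $\Gamma_\delta$ be the image of $\{\pi^z:z\in\CC\}$ under the scaling
$(x,t)\mapsto(\delta x/\sigma,\delta^2t)$. Its closure belongs to $\CH$, since
the slopes of the paths are uniformly bounded. Write $Q_{\omega,\delta}$ for the
law of this closure under $P_\omega$, and $Q$ for the law of $\CW$. The
Prokhorov distance between laws on $\CH$ is denoted by $d_{\mathrm P}$.

\setcounter{theorem}{-1}
\begin{theorem}[\cite{BGS}]\label{thm:old}
The averaged laws $\int Q_{\omega,\delta}\,\Pr(d\omega)$ converge weakly to $Q$
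as $\delta\downarrow0$.
\end{theorem}

Our first result removes the average.

\begin{theorem}\label{thm:web}
For every $p>p_c$ and $\Pr$-almost every $\omega$, the laws $Q_{\omega,\delta}$
converge weakly to $Q$ as $\delta\downarrow0$. More precisely, there is
$\kappa>0$ such that:
\begin{itemize}
\item[(a)] for $\Pr$-almost every $\omega$,
\[
 \lim_{\delta\downarrow0}\ \max_{|z|\le\exp(\delta^{-\kappa})}
 d_{\mathrm P}(Q_{\omega^z,\delta},Q)=0;
\]
\item[(b)] for every $\e>0$ and all sufficiently small $\delta$,
\[
 \Pr\big(d_{\mathrm P}(Q_{\omega,\delta},Q)>\e\big)\le\exp(-\delta^{-\kappa}).
\]
\end{itemize}
\end{theorem}

The second result contains the conjecture of \cite[Section~3]{BGS}.

\begin{theorem}\label{thm:meet}
Let $p>p_c$. There is $C<\infty$ such that, for $\Pr$-almost every $\omega$ and
all $(x,k),(y,k)\in\CC$, the limit
\[
 V=V_\omega(x,y,k):=\lim_{n\to\infty}E_\omega^{x,y,k}|D_n|\in[0,\infty)
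\]
exists and, uniformly in $a\ge0$ as $n\to\infty$,
\begin{equation}\label{eq:main}
 P_\omega^{x,y,k}(|D_n|>a)=\frac{V}{\sqrt{\pi\sigma^2n}}\,
 e^{-a^2/(4\sigma^2n)}+O\big(n^{-3/4}(\log n)^C\big).
\end{equation}
In particular, $\sqrt n\,P_\omega^{x,y,k}(T>n)\to V/\sqrt{\pi\sigma^2}$.
Moreover:
\begin{itemize}
\item[(a)] $V>0$ if and only if there are two disjoint infinite open paths
starting at $(x,k)$ and $(y,k)$. Otherwise $T$ is bounded under
$P_\omega^{x,y,k}$.
\item[(b)] If $p<1$ and $x\ne y$, then under
$\Pr(\,\cdot\mid B_{(x,k)}\cap B_{(y,k)})$ the variable $V$ has an atom at $0$,
unbounded support and finite moments of all orders.
\end{itemize}
\end{theorem}

Both theorems are derived from an estimate for a single walk. For $z=(x,k)$ put
\[
 \Delta_n(z)=\sup_{a\in\R}\big|P_\omega^z(X_n-x\le a)-\Phi_n(a)\big|.
\]

\begin{theorem}\label{thm:BE}
Let $p_c<p<1$. There is $C<\infty$ such that, $\Pr$-almost surely, for all large
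$n$,
\[
 n^{-1/4}(\log n)^{-C}\le\max_{z\in\CC,\ |z|\le n^2}\Delta_n(z)
 \le n^{-1/4}(\log n)^C.
\]
\end{theorem}

\begin{remark}\label{rem:main}
1. Theorem~\ref{thm:old} follows from Theorem~\ref{thm:web} by integration, and
is not used in its proof. If $V>0$, then \eqref{eq:main} shows that
$|D_n|/\sqrt n$, conditioned on $T>n$, has a Rayleigh limit which does not
depend on $\omega$.

2. For $p<1$, Theorem~\ref{thm:web}(b) cannot hold with $\kappa>1$. With
probability at least $e^{-C/\delta}$, all sites $(x,0)$ with
$|x|\le\sigma/\delta$ are closed. Then no path of $\Gamma_\delta$ started before
time $0$ is in $(-1,1)$ at time $0$. This property defines a closed subset of
$\CH$ of $Q$-measure zero.

3. The closest predecessor of Theorem~\ref{thm:BE} is the comparison in
\cite[Section~3]{BBDS2}, which builds on Steiber's thesis \cite{Ste}. It bounds
the difference between the quenched and averaged probabilities of an interval of
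length $n^{\alpha/2}$, $0<\alpha<1$, by $n^{-(1-\alpha)/2-3\alpha/20}$. Summing
over intervals gives $n^{-3/20+o(1)}$ for half-lines. The scale $n^{1/4}$ for
the quenched mean is familiar from environments that are independent in space
and time \cite{BRS}.

4. Several techniques below are borrowed. Bounding martingale increments in the
environment by collisions of two walks is the method of
\cite{BZ,BCR,Ste,BBDS2}, and a collision bound of order $n^{1/2+\e}$ for this
model appears in \cite{BBDS2}. The induction in Lemma~\ref{lem:BE} is in the
spirit of \cite{Bol,BCR}. Lemma~\ref{lem:pair} uses the path switching of Karlin
and McGregor \cite{KM}, and $V$ plays the role of the harmonic function in
\cite{DW}. The four barriers in Lemma~\ref{lem:mod} come from \cite{NRS} and
were also used in \cite{BGS}. We combine these tools with two elementary
properties of the transition probabilities, see Lemma~\ref{lem:kernel}, which
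let us dispense with joint regeneration times.
\end{remark}

The proofs are in Section~\ref{sec:proofs}, except for the lower bound in
Theorem~\ref{thm:BE}, which is in Appendix~\ref{app}. Section~\ref{sec:outlook}
lists what remains open.

\section{Proofs}\label{sec:proofs}

\begin{remark}
The constants $c,C\in(0,\infty)$ depend only on $p$ and may change at each
occurrence. The integer $\ell$ is always at least a sufficiently large constant
$\ell_0$. We write $A\lesssim B$ for $A\le\ell^CB$.
\end{remark}

\subsection{Preliminaries}
We use the following three results of \cite{BCDG}, namely Lemma~A.1, Lemma~2.5
and Theorem~1.3 there.
\begin{itemize}
\item[(F1)] The probability that the origin starts an open path of length $n$
but is not in $\CC$ is at most $Ce^{-cn}$.
\item[(F2)] Under $\Pr(\,\cdot\mid B_0)$ there are integer random times
$0=R_0<R_1<\cdots$ such that the pairs
$(Y_i,\tau_i)=(X_{R_i}-X_{R_{i-1}},R_i-R_{i-1})$ are i.i.d.\ with exponential
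tails, and $Y_1$ is symmetric. The variance is
$\sigma^2=\E[Y_1^2\mid B_0]/\E[\tau_1\mid B_0]>0$.
\item[(F3)] For $\Pr(\,\cdot\mid B_0)$-almost every $\omega$, the law of
$X_n/\sqrt n$ under $P_\omega^0$ converges weakly to $N(0,\sigma^2)$.
\end{itemize}

\begin{lemma}\label{lem:annealed}
For every $1$-Lipschitz function $f$ and $m\ge1$,
\[
 \Big|\E[E_\omega^0f(X_m)\mid B_0]-\int f\,d\Phi_m\Big|\le Cm^{1/4}.
\]
\end{lemma}

\begin{proof}
All expectations in this proof are conditional on $B_0$. Let
$S_i=Y_1+\dots+Y_i$, $j=\lfloor m/\E\tau_1\rfloor$ and
$\nu=\min\{i:R_i\ge m\}\le m$. We have $|X_m-S_\nu|\le R_\nu-m\le\tau_\nu$ and
$\E\tau_\nu\le(m\E\tau_1^4)^{1/4}$. By Wald's identity,
$\E(R_\nu-\nu\E\tau_1)^2\le Cm$, so $\E|\nu-j|\le C\sqrt m$. Hence
$\E(S_\nu-S_j)^2=\E Y_1^2\,\E|\nu-j|\le C\sqrt m$, and
$\E|X_m-S_j|\le Cm^{1/4}$. Finally, $|\E f(S_j)-\int f\,d\Phi_m|\le C$ by the
classical $L^1$ Berry--Esseen bound for i.i.d.\ summands with three moments
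\cite[Chapter~V]{Pet}.
\end{proof}

It is convenient to define the walk from every site. For any configuration
$\xi\in\{0,1\}^{\Z^2}$, let $q_k(x,\cdot)$ be the uniform law on
\[
 \{y:|y-x|\le1,\ \xi(y,k+1)=1\}
\]
if this set is non-empty, and put $q_k(x,x)=1$ otherwise. For $\xi=\one_\CC$
this extends the dynamics above. Walks from different sites again move
independently until they meet. We say that two walks \emph{swap} in a step if
their difference changes from $1$ to $-1$ or from $-1$ to $1$. This is the only
way for them to reverse their order without meeting.

\begin{lemma}\label{lem:kernel}
For every $\xi$ the following holds.
\begin{itemize}
\item[(a)] $q_k(x,\cdot)$ is stochastically increasing in $x$.
\item[(b)] From any pair of distinct positions, the probability to swap in the
next step is at most half the probability to meet in that step.
\end{itemize}
\end{lemma}

\begin{proof}
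Write $\xi(y)=\xi(y,k+1)$. For (a) it suffices to check that
$q_k(x,x+1)\le q_k(x+1,\{x+1,x+2\})$. The left side vanishes if $\xi(x+1)=0$.
Otherwise the inequality reads
\[
 \frac1{\xi(x-1)+\xi(x)+1}\le\frac{1+\xi(x+2)}{\xi(x)+1+\xi(x+2)},
\]
and $1/(\xi(x)+1)$ lies between the two sides. For (b), walks at $x$ and $x+1$
can swap only if $\xi(x)=\xi(x+1)=1$. In that case swapping, meeting at $x$ and
meeting at $x+1$ are equally likely.
\end{proof}

\subsection{Regular environments}
We call a site $z$ and a number of steps $m\ge1$ \emph{admissible} if
$|z|+m\le e^\ell$. Any site reached from $z$ in $j<m$ steps is then admissible
with $m-j$.

\begin{definition}
The environment $\omega$ is \emph{$\ell$-regular} if, for all admissible
$z=(x,k)$ and $m$:
\begin{itemize}
\item[(R1)] $\CC$ contains a site of $[x-\ell^5,x]\times\{k\}$;
\item[(R2)] $P_\omega^z\big(\max_{j\le m}|X_j-x|>\ell^4\sqrt m\big)\le
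e^{-10\ell}$;
\item[(R3)] $|E_\omega^z\Phi_t(a-X_m)-\Phi_{t+m}(a-x)|\le
\ell^{11}m^{1/4}t^{-1/2}$ for all $a\in\R$ and all integers $1\le t\le e^\ell$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:reg}
For $\ell\ge\ell_0$ we have
$\Pr(\omega\text{ is not $\ell$-regular})\le e^{-\ell}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Truncation.} Put $L=\ell^2$. Let $\xi^L(x,k)$ be the indicator
that an open path leads from $(x,k)$ to time $k+L-1$. By (F1), $\xi^L=\one_\CC$
on $[-2e^\ell,2e^\ell]^2$ outside an event of probability $Ce^{2\ell-cL}$. We
therefore work with the kernels $q_k$ of $\xi^L$. By a union bound, it suffices
to show that each condition fails with probability at most $Ce^{-cL}$, for $z=0$
and fixed $m,t,a$. Only integers $a$ with $|a|\le e^{2\ell}$ need to be
considered, provided that we prove (R3) with half the stated bound. Indeed,
rounding $a$ costs $Ct^{-1/2}$, and for $|a|>e^{2\ell}$ the left side of (R3) is
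at most $e^{-\ell}$.

The variables $\xi^L(-2iL,0)$, $i\ge0$, are independent, and each equals one
with probability at least $\theta$. This gives (R1).

Let $\CF_k$ be generated by the layers $\omega(\cdot,j)$, $j\le k$. The law
$q_k(x,\cdot)$ depends only on $\omega$ in $[x-L,x+L]\times[k+1,k+L]$. For
$k\le m$, let $h_{k,m}(x)$ be the quenched mean position at time $m$ of the walk
from $(x,k)$. This function is independent of $\CF_k$. It is non-decreasing by
Lemma~\ref{lem:kernel}(a). By translation and reflection symmetry,
\begin{equation}\label{eq:mean}
 \E h_{k,m}(x)=x.
\end{equation}

\emph{Step 2: A martingale.} In Steps 2 and 3, let $X,X'$ be walks from the
origin that are independent given $\omega$ and do not coalesce. Put
$\CG_k=\CF_{k+L}\vee\sigma(X_j,X_j':j\le k)$. The layers after time $k+L$ are
independent of $\CG_k$. Fix $m'\ge m$ and let $M_k=\E[X_{m'}\mid\CG_k]$. If
$k+L\le m'$, then
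\[
 h_{k+L,m'}(X_k-L)\le h_{k,m'}(X_k)\le h_{k+L,m'}(X_k+L).
\]
Taking conditional expectations and using \eqref{eq:mean} gives
\begin{equation}\label{eq:M}
 |M_k-X_k|\le L.
\end{equation}
This bound is trivial if $m'-L<k\le m'$. Thus $M$ has increments bounded by
$3L$, and the maximal form of Azuma's inequality gives
\[
 \Pr\Big(\max_{k\le m}|X_k|>L^2\sqrt m\Big)\le2e^{-cL^2}.
\]
Markov's inequality now yields (R2).

\emph{Step 3: Collisions.} Let $\mu_k$ be the quenched law of $X_k$, and put
$I=\sum_{k<m}\sum_x\mu_k(x)^2$. We claim that
\begin{equation}\label{eq:I}
 \Pr(I>L^5\sqrt m)\le Ce^{-cL^2}.
\end{equation}
For the untruncated walks, (F3) and Fatou's lemma on $B_0$ give
$\E|X_r-X_r'|\ge c\sqrt r$ for large $r$. Truncation changes this expectation by
at most $Cr^3e^{-cL}$. So for $r=KL^2$, with $K$ a large integer constant,
$\E|X_r-X_r'|\ge10L$ in the truncated model. Put $s=L+r$.

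Suppose that $X_k=X_k'=x$. At time $k+L$ both walks lie in $[x-L,x+L]$. Given
$\omega$, couple each of them monotonically with a walk from $(x-L,k+L)$,
independently for the two. In each coupling the quenched mean distance at time
$k+s$ is at most $h_{k+L,k+s}(x+L)-h_{k+L,k+s}(x-L)$. By \eqref{eq:mean},
\[
 \E\big[|X_{k+s}-X_{k+s}'|\,\big|\,\CG_k\big]\ge10L-4L
 \quad\text{on }\{X_k=X_k'\}.
\]
Take $m'=m+s$, define $M'$ from $X'$ as in Step 2, and let $A=M-M'$. Since $|A|$
is a submartingale, \eqref{eq:M} gives
\[
 \E\big[|A_{k+s}|-|A_k|\,\big|\,\CG_k\big]\ge2L\,\one_{\{X_k=X_k'\}}.
\]
Summing over $j\le k<m$, we obtain
\[
 \E\Big[\sum_{k=j}^{m-1}\one_{\{X_k=X_k'\}}\,\Big|\,\CG_j\Big]
 \le\frac s{2L}\E\big[|A_{m+s}-A_j|\,\big|\,\CG_j\big]
 \le3s\sqrt{m+s}\le CL^3\sqrt m=:\beta.
\]
The same bound holds at stopping times. Let $J$ be the number of collisions
before time $m$. Markov's inequality, applied after every $\lceil2\beta\rceil$
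collisions, gives $\Pr(J>i\lceil2\beta\rceil)\le2^{-i}$. Since $I=E_\omega J$,
Jensen's inequality gives $\E e^{cI/\beta}\le\E e^{cJ/\beta}\le C$. This proves
\eqref{eq:I}.

\emph{Step 4: Concentration.} Let $f$ be $1$-Lipschitz with $f(0)=0$. Let
$u_k(x)$ be the quenched mean of $f$ at time $m$ for the walk from $(x,k)$, and
put $F=u_0(0)$. Monotone coupling shows that
$|u_k(y)-u_k(y')|\le|h_{k,m}(y)-h_{k,m}(y')|$. Hence
\begin{equation}\label{eq:osc}
 \E\max_{y,y'\in[x-L,x+L]}|u_k(y)-u_k(y')|\le2L.
\end{equation}

Let $F_j=\E[F\mid\CF_j]$, so that $F_0=\E F$ and $F_{m+L-1}=F$. Fix $1\le j<m+L$
and put $i=(j-L)\vee0$ and $k=j\wedge m$. Only the kernels $q_i,\dots,q_{k-1}$
involve layer $j$. The measure $\mu_i$ is $\CF_{j-1}$-measurable, and $u_k$ is
independent of $\CF_j$. Since $F=\sum_x\mu_i(x)u_i(x)$, we have
\[
 F_j-F_{j-1}=\sum_x\mu_i(x)W(x),
\]
where
\[
 W(x)=\E[u_i(x)-u_k(x)\mid\CF_j]-\E[u_i(x)-u_k(x)\mid\CF_{j-1}].
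\]
Now $u_i(x)$ is an average of $u_k$ over $[x-L,x+L]$, so $|W(x)|\le4L$ by
\eqref{eq:osc}. Given $\CF_{j-1}$, the variable $W(x)$ is centred and depends
only on the $\omega(y,j)$ with $|y-x|\le2L$. The $W(x)$ with $x$ in one residue
class modulo $4L+1$ are therefore conditionally independent. H\"older's
inequality over the classes and Hoeffding's lemma give
\[
 \E\big[e^{\lambda(F_j-F_{j-1})}\mid\CF_{j-1}\big]
 \le\exp\Big(40\lambda^2L^3\sum_x\mu_i(x)^2\Big),\qquad\lambda\in\R.
\]
The sum over $j$ of the exponents is at most $40\lambda^2L^3(I+L)$. The
associated exponential supermartingale and \eqref{eq:I} yield
\begin{equation}\label{eq:conc}
 \Pr\big(|F-\E F|>L^5m^{1/4}\big)\le2e^{-L^2/320}+Ce^{-cL^2}.
\end{equation}

\emph{Step 5: The mean.} Let $B^L=\{\xi^L(0,0)=1\}\in\CF_L$. If $m>L$, then $F$
is an average of $u_L$ over $[-L,L]$, and $u_L$ is independent of $\CF_L$. By
\eqref{eq:osc}, both $\E F$ and $\E[F\mid B^L]$ are within $2L$ of $\E u_L(0)$.
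If $m\le L$, both are at most $L$ in absolute value. Removing the truncation in
$\E[F\mid B^L]$ costs at most $Cm^3e^{-cL}\le1$. Lemma~\ref{lem:annealed}
therefore gives
\[
 \Big|\E F-\int f\,d\Phi_m\Big|\le Cm^{1/4}+4L+1.
\]
The function $\Phi_t(a-\cdot)$ has Lipschitz constant at most $Ct^{-1/2}$.
Together with \eqref{eq:conc}, this bounds the left side of (R3) by
$C\ell^{10}m^{1/4}t^{-1/2}$, with the required probability.
\end{proof}

\subsection{A Berry--Esseen bound for one walk}

\begin{lemma}\label{lem:BE}
If $\omega$ is $\ell$-regular and $z=(x,k)$ and $m$ are admissible, then
$\Delta_m(z)\le\ell^{17}m^{-1/4}$.
\end{lemma}

\begin{proof}
We take $x=0$ to simplify the notation. Put $t_0=\ell^{48}$ and
\[
 K_m=\sup_a\big|E_\omega^z\Phi_{t_0}(a-X_m)-\Phi_{t_0+m}(a)\big|.
\]
For $r\ge\sqrt{t_0}$, the function $\Phi_{t_0}(a+2r-y)-\Phi_{t_0}(a-2r-y)$ is
non-negative, and is at least $c$ for $|y-a|\le r$. Hence
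\begin{equation}\label{eq:anti}
 P_\omega^z(|X_j-a|\le r)\le C\big(K_j+r/\sqrt j\big).
\end{equation}

We show by induction that $K_m\le\ell^{16}m^{-1/4}$. This is trivial for
$m<2t_0$. For $m\ge2t_0$, let $t_i=2^it_0$, and let $i^*$ be the largest index
with $t_i\le m/2$. For $0\le i\le i^*$ put
\[
 m_i=m+t_0-t_i\ge m/2,\qquad w_i=E_\omega^z\Phi_{t_i}(a-X_{m_i}).
\]
By (R3), $|w_{i^*}-\Phi_{t_0+m}(a)|\le2\ell^{11}m^{-1/4}$. For $i<i^*$, the
Markov property expresses $w_i-w_{i+1}$ as the average over $y=X_{m_{i+1}}$ of
\[
 E_\omega^{(y,k+m_{i+1})}\Phi_{t_i}(a-X_{t_i})-\Phi_{2t_i}(a-y).
\]
In absolute value this is at most $\ell^{11}t_i^{-1/4}$ by (R3). It is at most
$e^{-9\ell}$ when $|y-a|>2\ell^4\sqrt{t_i}$, by (R2). Using \eqref{eq:anti},
\[
 |w_i-w_{i+1}|\le C\ell^{11}t_i^{-1/4}
 \big(K_{m_{i+1}}+\ell^4\sqrt{t_i/m}\big)+e^{-9\ell}.
\]
Summing over $i$ gives
\[
 K_m\le C\ell^{-1}\max_{m/2\le j<m}K_j+C\ell^{15}m^{-1/4},
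\]
which closes the induction for large $\ell$.

To remove the smoothing, note that
\[
 \Phi_{t_0}(a-\ell^{25}-y)-e^{-\ell}\le\one_{\{y\le a\}}
 \le\Phi_{t_0}(a+\ell^{25}-y)+e^{-\ell}.
\]
Thus $\Delta_m(z)\le K_m+e^{-\ell}+C\ell^{25}m^{-1/2}+Ct_0/m$. This proves the
lemma for $m\ge\ell^{68}$. For smaller $m$ the assertion is trivial.
\end{proof}

Integrating the difference of the distribution functions, and using (R2) for the
tails, we obtain under the same hypotheses
\begin{equation}\label{eq:drift}
 |E_\omega^zX_m-x|\le2\ell^4\sqrt m\,\Delta_m(z)+1\lesssim m^{1/4}.
\end{equation}
The upper bound in Theorem~\ref{thm:BE} follows from Lemma~\ref{lem:BE} with
$\ell=\lceil3\log n\rceil$, Proposition~\ref{prop:reg} and the Borel--Cantelli
lemma.

\subsection{The meeting time of two walks on a fixed cluster}
Consider a Brownian motion with variance $2\sigma^2$ per unit time, started at
$d\ge0$ and absorbed at $0$. Let $H_t$ be its semigroup. The probability that it
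exceeds $a\ge0$ at time $t$ is
\[
 \Psi_t(a,d)=\Phi_{2t}(a+d)-\Phi_{2t}(a-d).
\]
The identity function is invariant under $H_t$, and
$H_t\Psi_s(a,\cdot)=\Psi_{s+t}(a,\cdot)$.

\begin{lemma}\label{lem:pair}
Let $\omega$ be $\ell$-regular, let $(x,k)$ and $(y,k)$ both be admissible with
$m$, and put $d=|x-y|$. Write $P=P_\omega^{x,y,k}$, with expectation $E$.
\begin{itemize}
\item[(a)] $\sup_{a\ge0}|P(|D_m|>a)-\Psi_m(a,d)|\lesssim m^{-1/4}$.
\item[(b)] If $\phi\in C^1[0,\infty)$ has a bounded derivative and $\phi(0)=0$,
then
\[
 |E\phi(|D_m|)-H_m\phi(d)|\lesssim
 m^{1/4}\sup_{a\ge0,\ |a-d|\le2\ell^4\sqrt m}|\phi'(a)|
 +e^{-5\ell}\|\phi'\|_\infty.
\]
\item[(c)] $P(T>m)\le C(d+\ell^C)/\sqrt m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Assume $x<y$ and fix $a\ge0$. For $0\le j\le m$ let
\[
 s_j(x',y')=P_\omega^{x',y',k+j}(D_{m-j}>a)-P_\omega^{x',y',k+j}(D_{m-j}<-a).
\]
This quantity is unchanged if the two walks continue independently after they
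meet, because their continuations can be exchanged. Applying Lemma~\ref{lem:BE}
to two independent walks, we get
\begin{equation}\label{eq:signed}
 |s_0(x,y)-\Psi_m(a,d)|\lesssim m^{-1/4},\qquad
 |s_j(x',x'\pm1)|\lesssim(m-j+1)^{-1/4},
\end{equation}
the latter for all pairs of positions that can be reached in $j$ steps.

The process $S_j=s_j(X_j,X_j')$ is a martingale which vanishes from time $T$ on.
It satisfies $\sgn(D_m)S_m=\one_{\{|D_m|>a\}}$. In the identity
\begin{align*}
 \sgn(D_j)S_j-\sgn(D_{j-1})S_{j-1}
 &=\sgn(D_{j-1})(S_j-S_{j-1})\\
 &\quad+(\sgn D_j-\sgn D_{j-1})S_j,
\end{align*}
the first term has mean zero and the second vanishes unless step $j$ is a swap.
By Lemma~\ref{lem:kernel}(b), a swap at step $j$ has probability at most
$P(T=j)/2$. Hence
\begin{equation}\label{eq:tanaka}
 |P(|D_m|>a)-s_0(x,y)|\lesssim\sum_{j=1}^m(m-j+1)^{-1/4}P(T=j).
\end{equation}
Let $1\le r\le m/2$. If $m-r<T\le m$, then either
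$0<|D_{m-r}|\le2\ell^4\sqrt r$, or one of the walks moves further than
$\ell^4\sqrt r$ during the last $r$ steps. By Lemma~\ref{lem:BE} and (R2),
\[
 P(m-r<T\le m)\lesssim\sqrt{r/m}+m^{-1/4}.
\]
This is trivially true for $r>m/2$ as well. Splitting the sum in
\eqref{eq:tanaka} dyadically, we find that it is
\[
 \lesssim\sum_{r=2^i\le2m}r^{-1/4}\big(\sqrt{r/m}+m^{-1/4}\big)\lesssim m^{-1/4}.
\]
Together with \eqref{eq:signed}, this proves (a).

(b) The difference equals
$\int_0^\infty\phi'(a)\big(P(|D_m|>a)-\Psi_m(a,d)\big)\,da$. Use (a) where
$|a-d|\le2\ell^4\sqrt m$. Elsewhere compare both probabilities with
$\one_{\{a<d\}}$, using (R2), the bound $\big||D_m|-d\big|\le2m$ and the
Gaussian tail.

(c) Put $e_j=E|D_j|$ and $b_j=P(T>j)$. Apply the Markov property at time $j$,
followed by (b) for the identity function, or by (a) with $a=0$. For $j+j'\le m$
and $2j\le m$, respectively, this gives
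\begin{equation}\label{eq:rec}
 |e_{j+j'}-e_j|\lesssim(j')^{1/4}b_j,\qquad
 b_{2j}\le C_1e_j/\sqrt j+\ell^Cj^{-1/4}b_j.
\end{equation}
Thus $v_j=\max\{e_j,\sqrt j\,b_j/(2C_1)\}$ satisfies
$v_{2j}\le(1+\ell^{C_2}j^{-1/4})v_j$ for a constant $C_2$. Start from
$j_0=\lceil\ell^{4C_2}\rceil$, where $v_{j_0}\le d+Cj_0$. Since
$\prod_{i\ge0}(1+2^{-i/4})<\infty$, we obtain $v_j\le C(d+j_0)$ for all
$j=2^ij_0\le m$. As $b_j$ is non-increasing, (c) follows for $m\ge j_0$. For
$m<j_0$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
Let $\ell_*$ be the least $\ell\ge\ell_0$ such that $\omega$ is $\ell'$-regular
for all $\ell'\ge\ell$. By Proposition~\ref{prop:reg},
$\Pr(\ell_*>\ell)\le2e^{-\ell}$. We may assume $x<y$, and we keep the notation
$d$, $P$, $e_j$, $b_j$.

\emph{Step 1: Existence of $V$.} Suppose that $\ell\ge\ell_*$ and
$|x|,|y|,|k|\le e^{\ell/4}$. Apply \eqref{eq:rec} and Lemma~\ref{lem:pair}(c)
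with $\ell+\lceil\log2m\rceil$ in place of $\ell$. For $m\le m'\le2m$ this gives
\begin{equation}\label{eq:cauchy}
 |e_{m'}-e_m|\le(\ell+\log m)^C\,d\,m^{-1/4}.
\end{equation}
Summing over dyadic blocks extends \eqref{eq:cauchy} to all $m'\ge m$, with a
larger $C$. So $V$ exists and $|V-e_m|=O(m^{-1/4}(\log m)^C)$.

For $m\le d^2$, Lemma~\ref{lem:pair}(b) gives $|e_m-d|\lesssim\sqrt d$. For
larger $m$, we combine this with \eqref{eq:cauchy} started from $d^2$. The same
argument applies to $ED_m$, with \eqref{eq:drift} in place of
Lemma~\ref{lem:pair}(b). Therefore
\begin{equation}\label{eq:Vd}
 |V-d|+\sup_m|ED_m-d|\le\ell^C\sqrt d.
\end{equation}
By the Harris inequality, $\Pr(B_{(0,0)}\cap B_{(d,0)})\ge\theta^2$. Taking
$\ell=\lceil4\log d\rceil$ in \eqref{eq:Vd}, we get for all large $d$
\begin{equation}\label{eq:pos}
 \Pr\Big(B_{(0,0)}\cap B_{(d,0)}\cap
 \big\{\inf_mE_\omega^{0,d,0}D_m\ge d/2\big\}\Big)\ge\theta^2/2.
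\end{equation}

\emph{Step 2: Proof of \eqref{eq:main}.} Fix $\omega,x,y,k$ and put
$\ell=\lceil2\log n\rceil$. Take $n$ so large that $\ell\ge\ell_*\vee d$ and the
two starting points are admissible with $n$. Then $b_j\lesssim j^{-1/2}$ for
$j\le n$. Fix $a\ge0$ and, for $j\le n/2$, set
\[
 \gamma=2\varphi_{2n}(a)=\frac{e^{-a^2/(4\sigma^2n)}}{\sqrt{\pi\sigma^2n}},
 \qquad\phi_j(r)=\Psi_{n-j}(a,r)-\gamma r,\qquad w_j=E\phi_j(|D_j|).
\]
We have $H_{j'-j}\phi_{j'}=\phi_j$ and $\|\phi_j'\|_\infty\le C$. By Taylor's
formula, uniformly in $a$,
\[
 |\phi_j'(r)|=|\varphi_{2(n-j)}(a+r)+\varphi_{2(n-j)}(a-r)-2\varphi_{2n}(a)|
 \le C(r^2+j)n^{-3/2}.
\]
In particular, $|w_1|\lesssim n^{-3/2}$. By (R2), $|D_j|\le d+2\ell^4\sqrt j$
except with probability $2e^{-10\ell}$. For $1\le j<j'\le\min(2j,n/2)$, the
Markov property at time $j$ and Lemma~\ref{lem:pair}(b) therefore give
\[
 |w_{j'}-w_j|\lesssim b_j\,j^{1/4}\,j\,n^{-3/2}+n^{-5}\lesssim j^{3/4}n^{-3/2}.
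\]
Summing dyadically, $|w_j|\lesssim n^{-3/4}$ for $j=\lfloor n/2\rfloor$. For
this $j$, Lemma~\ref{lem:pair}(a) yields
\[
 |P(|D_n|>a)-\gamma e_j-w_j|=|P(|D_n|>a)-E\Psi_{n-j}(a,|D_j|)|
 \lesssim b_jn^{-1/4}\lesssim n^{-3/4}.
\]
By Step 1, $\gamma|e_j-V|=O(n^{-3/4}(\log n)^C)$, and \eqref{eq:main} follows.

\emph{Step 3: Proof of (a).} Suppose that there are no two disjoint infinite
open paths from the two sites. By K\"onig's lemma there is then an $n$ such that
any two paths of length $n$ in $\CC$ from these sites meet. So $T\le n$ and
$V=0$.

Suppose now that two such paths exist. Pointwise minima and maxima of open paths
are open paths, so we may assume that the two paths are ordered. Let $l$ be the
leftmost infinite open path from $(x,k)$ and $r$ the rightmost one from $(y,k)$,
both indexed by the number of steps. Then $l_j<r_j$ for all $j$. Both paths lie
in $\CC$, so the walks follow them for $n$ steps with positive probability.
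Since $X_n\ge l_n$ and $X_n'\le r_n$ almost surely, Lemma~\ref{lem:BE} implies
$r_n-l_n\ge\sqrt n$ for large $n$. By \eqref{eq:Vd} with
$\ell=\lceil5\log n\rceil$, it follows that $V_\omega(l_n,r_n,k+n)>0$ for large
$n$. The Markov property gives
\begin{equation}\label{eq:harm}
 V_\omega(x,y,k)=E\,V_\omega(X_n,X_n',k+n),
\end{equation}
and hence $V>0$.

\emph{Step 4: Proof of (b).} Take $k=0$. The moments are finite by \eqref{eq:Vd}
and the tail bound for $\ell_*$. For the other two claims we prescribe $\omega$
in the box $[x-m,y+m]\times[0,m]$, which has positive probability since $p<1$.

First let $m=d$, and let the open sites of the box form two paths from $(x,0)$
and $(y,0)$ to $(x,m)$. If $(x,m)\in\CC$, then both starting points are in $\CC$
and $V=0$.

Next let $m$ be large, and let the open sites be $(x-j,j)$ and $(y+j,j)$ for
$0\le j\le m$. If both top sites are in $\CC$, then the first $m$ steps are
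forced, and $V=V_\omega(x-m,y+m,m)$ by \eqref{eq:harm}. This value depends only
on the layers above the box. By \eqref{eq:pos}, with positive probability both
top sites are in $\CC$ and $V\ge m$.
\end{proof}

\begin{remark}
In \cite{BGS}, a walk started outside $\CC$ makes uniform steps until one of its
three successors is in $\CC$. The limit of $\sqrt n\,P_\omega(T>n)$ exists for
such starting points too. Indeed, choose two paths in $\CC$ that start on either
side of the walk and meet. They exist by Theorem~\ref{thm:meet}. The walk stays
strictly between them as long as it is outside $\CC$. It therefore enters $\CC$
within a bounded number of steps, depending on $\omega$, and we can apply the
Markov property.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:web}}
The convergence criteria of \cite{NRS} contain suprema over all space-time
positions. They are not suited to a fixed cluster, which has arbitrarily large
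holes. We instead approximate $\Gamma_\delta$ directly by finitely many of its
paths.

Put $n=\delta^{-2}$ and $\ell=\lceil4\delta^{-\kappa}\rceil$. Choose $\kappa>0$
so small that $\ell^{17}$ and the power of $\ell$ in Lemma~\ref{lem:pair}(c) are
at most $n^{1/100}$ for small $\delta$. We shall prove that
\begin{equation}\label{eq:det}
 \lim_{\delta\downarrow0}\
 \sup\{d_{\mathrm P}(Q_{\omega,\delta},Q):\omega\text{ is $\ell$-regular}\}=0.
\end{equation}
Part (b) of the theorem then follows from Proposition~\ref{prop:reg}. Part (a)
follows from the Borel--Cantelli lemma, because the probability that $\omega^z$
fails to be $\ell$-regular for some $|z|\le e^{\ell/4}$ is at most
$9e^{-\ell/2}$.

From now on, fix an $\ell$-regular $\omega=\omega_\delta$ for each $\delta$. For
small $\delta$, all sites and numbers of steps of size at most $n^2$ are
admissible. In this range,
\begin{equation}\label{eq:surv}
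 P_\omega^{x,y,k}(T>m)\le C(|x-y|+n^{1/100})/\sqrt m.
\end{equation}
We call the elements of $\delta^2\Z$ lattice times. For $\zeta=(x,t)\in\R^2$,
let $\pi_\delta^\zeta\in\Gamma_\delta$ be the rescaled path from the nearest
site of $\CC$ at or to the left of
$(\lfloor\sigma x/\delta\rfloor,\lfloor t/\delta^2\rfloor)$. By (R1), its
starting point tends to $\zeta$.

\subsubsection{Finitely many paths}

\begin{lemma}\label{lem:fdd}
For distinct $\zeta_1,\dots,\zeta_r\in\R^2$, the paths
$(\pi_\delta^{\zeta_i})_{i\le r}$ converge in distribution to coalescing
Brownian motions started at these points.
\end{lemma}

\begin{proof}
Consider first one path. Lemma~\ref{lem:BE} and the Markov property give
convergence of its finite-dimensional distributions. For $u,t>0$, let
$\epsilon_\delta$ be the supremum of $P_\omega^z(|X_j-X_0|\ge u\sigma\sqrt n)$
over $|z|\le n^{3/2}$ and $j\le tn$. Only $j\ge u\sigma\sqrt n$ contribute, so
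$\limsup\epsilon_\delta\le e^{-u^2/(2t)}$ by Lemma~\ref{lem:BE}. The strong
Markov property at the first exit time gives, for $|z|=O(n)$,
\[
 P_\omega^z\Big(\max_{j\le tn}|X_j-X_0|\ge2u\sigma\sqrt n\Big)\le2\epsilon_\delta.
\]
Since $e^{-u^2/(2t)}=o(t)$ as $t\downarrow0$, tightness follows. Thus a single
path converges to Brownian motion.

Now take $r$ paths with the required marginals that are independent under
$P_\omega$. They converge to independent Brownian motions, and we may assume
that the convergence is almost sure and locally uniform. Let $T_\delta^{ij}$ be
the first lattice time at which paths $i$ and $j$ coincide, and let $T^{ij}$ be
the first meeting time of their limits. Then $\liminf T_\delta^{ij}\ge T^{ij}$.
For $\rho>0$, the first lattice time at which the two paths are within distance
$\rho$ has upper limit at most $T^{ij}$. By the strong Markov property and
\eqref{eq:surv}, they need more than a further time $\eta$ to meet with
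probability at most $C\rho/\sqrt\eta+o(1)$. Letting $\rho\downarrow0$ shows that
$T_\delta^{ij}\to T^{ij}$ in probability.

To construct the coalescing system, go through the times $T_\delta^{ij}$, $i<j$,
in increasing order. If neither $i$ nor $j$ has been removed so far, remove $j$
and let it follow $i$ from then on. The same rule produces coalescing Brownian
motions from the limits. The $T^{ij}$ are almost surely finite and distinct, so
the order of the mergers stabilizes and the resulting paths converge.
\end{proof}

\subsubsection{Oscillation of all paths}

\begin{lemma}\label{lem:mod}
Fix $(x_0,t_0)\in\R^2$ and $u,t>0$. The $P_\omega$-probability that some path of
$\Gamma_\delta$ starts in $[x_0-u,x_0+u]\times[t_0,t_0+t]$ and reaches distance
$20u$ from $x_0$ by time $t_0+2t$ is at most $16e^{-u^2/(4t)}+o(1)$.
\end{lemma}

\begin{proof}
We take $x_0=0$ and treat exits to the right; exits to the left are handled in
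the same way. Let $g_i=\pi_\delta^{((5i-2)u,t_0)}$ for $1\le i\le4$, and put
$m=\lceil n^{9/10}\rceil$. Consider the following two events:
\begin{itemize}
\item each $g_i$ stays within $u$ of $(5i-2)u$ until time $t_0+2t$;
\item no path from a site $z$ with $|z|\le n^{3/2}$ moves further than $u/2$, in
rescaled units, during its first $m$ steps.
\end{itemize}
The first fails with probability at most $8e^{-u^2/(4t)}+o(1)$, by
Lemma~\ref{lem:fdd}. The second fails with probability
$O(n^3e^{-10\ell})=o(1)$, by (R2).

Fix a starting site in the rectangle, with path $\pi$. Let $s_1$ be the first
lattice time at which $\pi$ and $g_1$ are at most one lattice unit apart. For
$i=2,3,4$, let $s_i$ be the first such time for $\pi$ and $g_i$ that is at least
$m$ steps after $s_{i-1}$.

Suppose that both events occur and that $\pi$ reaches $20u$ by time $t_0+2t$. It
has to pass each $g_i$, and cannot do so without coming within one lattice unit
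of it. The strips containing the $g_i$ are $3u$ apart, and the last ends at
$19u$. Hence all four times $s_i$, and the $m$ steps following each of them,
precede the exit. Before the exit, $\pi$ meets none of the $g_i$, since it would
otherwise remain below $20u$.

By the strong Markov property at the times $s_i$ and \eqref{eq:surv}, these four
failures to meet have joint probability at most
$(Cn^{1/100}/\sqrt m)^4=O(n^{-7/4})$. There are only $O(n^{3/2})$ starting sites
in the rectangle, and the lemma follows.
\end{proof}

\subsubsection{The number of distinct paths}

\begin{lemma}\label{lem:dens}
Fix $A,\eta>0$. Start walks from all sites of $\CC$ in an interval of length at
most $A\sqrt n$ at one time, all within distance $O(n)$ of the origin. The
expected number of distinct positions after $\eta n+O(1)$ steps stays bounded as
$\delta\downarrow0$.
\end{lemma}

\begin{proof}
List the initial positions in increasing order. At any later time, the number of
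distinct positions is at most one plus the number of consecutive pairs in this
list that have not met. This holds whether or not paths have crossed. By
\eqref{eq:surv}, the expected number of positions after $\lceil n^{1/4}\rceil$
steps is $O(n^{1/2+1/100-1/8})=O(n^{2/5})$. These positions still lie in an
interval of length $O(\sqrt n)$. Applying the same argument to them bounds the
final expectation by
\[
 1+O\big(\sqrt n+n^{1/100}n^{2/5}\big)/\sqrt{\eta n}=O(1).\qedhere
\]
\end{proof}

\subsubsection{Approximation by finitely many paths}
For finite $\CD\subset\R^2$, put
$\Gamma_\delta(\CD)=\{\pi_\delta^\zeta:\zeta\in\CD\}$, and define $\CW(\CD)$
analogously. Fix $\e\in(0,1/2)$. We shall find a finite set $\CD$ such that
\begin{equation}\label{eq:approx}
 \limsup_{\delta\downarrow0}
 P_\omega\big(d_\CH(\overline{\Gamma_\delta},\Gamma_\delta(\CD))>5\e\big)\le\e.
\end{equation}
Enlarging $\CD$ preserves \eqref{eq:approx}. Since $\CW$ is compact and has a
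dense set of paths with deterministic starting points, we can also arrange that
$d_\CH(\CW,\CW(\CD))\le\e$ with probability at least $1-\e$.
Lemma~\ref{lem:fdd} then gives
$\limsup d_{\mathrm P}(Q_{\omega,\delta},Q)\le6\e$, which proves \eqref{eq:det}.

Choose an integer $A$ with $2/(1+A)<\e$ and $1-\tanh A<\e$. Let $\eta<\e/4$ be
the reciprocal of a large integer, and put $A'=\eta^{-2}$. Let $\CM$ be the
event that all $\pi\in\Gamma_\delta$ satisfy
\[
 \sup_{s\le s'\le s+4\eta}|\pi(s')-\pi(s)|\le\e
 \quad\text{whenever }|s|\le A+1\text{ and }|\pi(s)|\le A'+5.
\]
The part of a path after a lattice time is again a path of $\Gamma_\delta$. We
can therefore apply Lemma~\ref{lem:mod}, with $u=\e/25$ and $t=5\eta$, to
$O(\eta^{-3})$ rectangles covering the relevant region. This gives
$\limsup P_\omega(\CM^c)\le\e/2$ if $\eta$ is small. We also take $\eta$ so
small that $A'-A>(2A+1)/(4\eta)+1$. On $\CM$, a path that is outside $[-A',A']$
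at some time in $[-A-1,A]$ then stays outside $[-A,A]$ until time $A$.

For $0<\rho<\e/2$ let
\[
 \CD=\{(i\rho,j\eta):i,j\in\Z,\ |i\rho|\le A'+4,\ |j\eta|\le A+1\},\qquad
 t_j=\delta^2\lfloor j\eta/\delta^2\rfloor.
\]
For $-A\le j\eta\le A+\eta$, consider the paths started in
$[-A'-2,A'+2]\times\{t_j\}$. Let $\Xi_j$ be the set of their positions at time
$t_{j+1}$ that lie in $[-A'-3,A'+3]$. To each $y\in\Xi_j$ assign a path of
$\Gamma_\delta(\CD)$ that starts at time $t_{j+1}$ within distance $\rho+o(1)$
of $y$. By \eqref{eq:surv}, the path from $(y,t_{j+1})$ fails to meet it by time
$t_{j+2}$ with probability at most $C\rho/\sqrt\eta+o(1)$.

The set $\Xi_j$ is independent of the steps after time $t_{j+1}$. By
Lemma~\ref{lem:dens}, $\sum_jE_\omega|\Xi_j|$ is bounded, by a constant not
depending on $\rho$. So for small $\rho$, all these meetings take place with
probability at least $1-\e/2-o(1)$.

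Suppose that they do and that $\CM$ occurs. Let $\pi\in\Gamma_\delta$ start at
$(y,s)$. If $s>A$, then $\pi$ is within $\e$ of any path of $\Gamma_\delta(\CD)$
that starts after time $A$. If $s<t_{-A/\eta}$, we replace $\pi$ by its part
after time $t_{-A/\eta}$, at a cost of at most $\e$ in $d_\Pi$. We may thus
assume that $t_{-A/\eta}\le s\le A$. Choose $j$ with $t_{j-1}<s\le t_j$.

If $|y|\le A'+1$, then $\pi$ stays within $\e$ of $y$ until time $t_{j+2}$, and
so $\pi(t_{j+1})\in\Xi_j$. The path assigned to this point starts within $\e$ of
it, moves by at most $\e$ until time $t_{j+2}$, and coincides with $\pi$
afterwards. The starting times of the two paths differ by at most $\e$, so their
distance is at most $4\e$.

If $y>A'+1$, take a path of $\Gamma_\delta(\CD)$ that starts at time $t_j$ to
the right of $A'+1$. Both paths stay above $A$ until time $A$, so their distance
is at most $\e$ by the choice of $A$. The case $y<-A'-1$ is symmetric.

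Every path of $\Gamma_\delta$ is therefore within $5\e$ of $\Gamma_\delta(\CD)$.
This proves \eqref{eq:approx} and completes the proof of Theorem~\ref{thm:web}.
\qed

\section{Outlook}\label{sec:outlook}
Two quantitative questions remain. We have not determined the best exponent in
Theorem~\ref{thm:web}(b). By Remark~\ref{rem:main} it is at most $1$, while our
proof gives only a small positive value. We also expect, in view of
Theorem~\ref{thm:BE}, that the exponent $3/4$ in \eqref{eq:main} is optimal for
$p<1$, but we have not proved this.

The proofs of the limit theorems use the symmetries of the model, the
approximation of $\CC$ by finite-range functions of $\omega$, the facts (F2) and
(F3), and Lemma~\ref{lem:kernel}. It would be interesting to extend them to the
locally regulated populations surveyed in \cite{BG}. There the ancestral
transition probabilities need not be monotone, and one would first need a
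substitute for \eqref{eq:osc}.

\appendix
\section{Proof of the lower bound in Theorem~\ref{thm:BE}}\label{app}

Let $p<1$ and $F=\one_{B_0}E_\omega^0X_n$. We first show that, for large $n$,
\begin{equation}\label{eq:var}
 \Var F\ge c\sqrt n.
\end{equation}

\emph{Step 1: A local modification.} Fix $r$ such that \eqref{eq:pos} holds with
$d=2r+3$. For $z=(x,k)$ with $1\le k\le n/2$, let
$\Lambda_z=[x-r-3,x+r+3]\times[k,k+r+2]$. Let $\alpha$ be the configuration on
$\Lambda_z$ whose open sites are $(x,k)$, $(x\pm1,k+1)$ and
\[
 (x-1-i,k+2+i),\quad(x+2+i,k+2+i),\qquad0\le i\le r.
\]
Let $\beta$ be obtained from $\alpha$ by also opening $(x,k+1)$. Call the two
open sites in the top row $z_-$ and $z_+$, from left to right.

Fix $\omega$ outside $\Lambda_z$. Passing from $\alpha$ to $\beta$ changes $\CC$
at most at $(x,k+1)$, and a walk on $\CC$ can enter this site only from $z$. If
both $z_\pm$ are in $\CC$, a walk from $z$ leaves through $z_+$ with probability
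$1/2$ under $\alpha$ and $1/3$ under $\beta$. If only one of them is in $\CC$,
the exit is forced. Consequently
\begin{equation}\label{eq:flip}
 F(\alpha)-F(\beta)=\tfrac16\,\one_{B_0}P_\omega^0(X_k=x)\,G,\qquad
 G=\big(h(z_+)-h(z_-)\big)\one_{\{z_-,z_+\in\CC\}},
\end{equation}
where $h(z_\pm)$ is the quenched mean position at time $n$ of the walk from
$z_\pm$. Given $\alpha$, the variable $G$ depends only on the layers above
$\Lambda_z$. It is non-negative by Lemma~\ref{lem:kernel}(a), and its mean is at
least $c$ by \eqref{eq:pos}.

\emph{Step 2: Reaching the box.} Consider an auxiliary walk from the origin,
defined when an open path leads from the origin to time $k-1$. In its first
$k-1$ steps it chooses uniformly among the successors from which an open path
leads to time $k-1$. Its last step is uniform among all three successors. Let
$\widetilde\mu_k$ be the law of its endpoint, and put $\widetilde\mu_k=0$ if the
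walk is not defined. This measure depends only on the layers before time $k$.

If $(x,k)\in\CC$, every path of the auxiliary walk ending there lies in $\CC$.
At each step of such a path the auxiliary walk has at least as many choices as
the true walk. Thus
\begin{equation}\label{eq:aux}
 \one_{B_0}P_\omega^0(X_k=x)\ge\widetilde\mu_k(x)\one_{\{(x,k)\in\CC\}}.
\end{equation}
Put $p_k(x)=\E\widetilde\mu_k(x)$. Then $\sum_xp_k(x)\ge\theta$. Taking
expectations in \eqref{eq:aux} gives $p_k(x)\le\Pr(X_k=x\mid B_0)$. By
Lemma~\ref{lem:annealed} with $f(x)=|x|$, the mass of $p_k$ outside
$[-C\sqrt k,C\sqrt k]$ is at most $\theta/2$ for a suitable $C$. The
Cauchy--Schwarz inequality yields $\sum_xp_k(x)^2\ge c/\sqrt k$.

By \eqref{eq:flip}, \eqref{eq:aux} and the independence of the layers,
\[
 \E[F\mid\omega|_{\Lambda_z}=\alpha]-\E[F\mid\omega|_{\Lambda_z}=\beta]\ge c\,p_k(x).
\]
Both configurations have probability at least $c$, so
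$\Var\E[F\mid\omega|_{\Lambda_z}]\ge c\,p_k(x)^2$. For disjoint boxes these
conditional expectations are independent, and the sum of their variances is at
most $\Var F$ by Bessel's inequality. The boxes split into a bounded number of
families of disjoint boxes. Hence $\Var F\ge c\sum_{k\le n/2}k^{-1/2}$, which
proves \eqref{eq:var}.

\emph{Step 3: Many starting points.} Take $\ell=\lceil3\log n\rceil$. By
\eqref{eq:drift}, $|F|\le\ell^Cn^{1/4}$ if $\omega$ is $\ell$-regular. In all
cases $|F|\le n$, and $\omega$ is irregular with probability at most $n^{-3}$.
Together with \eqref{eq:var}, this gives
\[
 \Pr(|F|\ge cn^{1/4})\ge(\log n)^{-C}.
\]
Consider the variables $F(\omega^z)$ for $z=(4in,0)$, $0\le i\le n/4$. Replacing
$\one_\CC$ by $\xi^L$, with $L=\ell^2$, makes them independent. By (F1), it
changes none of them outside an event of probability $Cn^3e^{-cL}$. By the
Borel--Cantelli lemma, almost surely, for all large $n$, one of these sites
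satisfies $|F(\omega^z)|\ge cn^{1/4}$. This site belongs to $\CC$, and the first
inequality in \eqref{eq:drift} gives $\Delta_n(z)\ge c\,\ell^{-4}n^{-1/4}$. \qed

\end{document}
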